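\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Pfaffians and asymptotics for TSASMs]{Totally-symmetric alternating sign matrices and the open XXZ chain: Pfaffians and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pfaffian formula is obtained for the two-parameter generating function of totally-symmetric alternating sign matrices, and hence for the sum of components of the special eigenvector of the open XXZ chain at $\Delta=-\frac12$. The underlying inhomogeneous six-vertex partition function is evaluated for arbitrary parameters. It is deduced that the number of these matrices of order $2N+1$ lies between two positive constant multiples of $(27/16)^{N^2/4}(3/4)^{N/4}N^{-1/9}$.
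\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most symmetry classes of alternating sign matrices (ASMs) are counted by product formulas \cite{robbins,kuperberg,okada}. Three classes appear not to be: the diagonally symmetric ASMs, the diagonally and antidiagonally symmetric ASMs of even order, and the totally-symmetric ASMs (TSASMs). Behrend, Fischer and Koutschan \cite{bfk} enumerated the first class by a Pfaffian; see also \cite{gdmw}. This article treats the third.

TSASMs have odd order $2N+1$. We write $N=2n+\epsilon$ with $\epsilon\in\{0,1\}$. For a TSASM $A$, let $\mu(A)$ count the non-zero entries $A_{i,i}$ with $i\leqslant N$, and $\nu(A)$ the non-zero entries $A_{i,j}$ with $i<j\leqslant N$. We set
\begin{equation}
 A_N(t,\tau)=\sum_{A\in\mathrm{TSASM}(2N+1)}t^{\mu(A)}\tau^{\nu(A)}.
\end{equation}
This polynomial also occurs in the open XXZ chain with $N$ sites, anisotropy $\Delta=-\frac12$ and boundary fields $\frac12(\frac12-x^{\pm1})$. A vector depending on $x$ and $\tau$ was constructed in \cite{hl}. For $\tau=1$ it is an eigenvector of the chain, and for real $x$ near $1$ it is the ground state. Li\'enardy and Walmsley Hagendorf \cite[Theorem 4.1]{lw} proved that the sum of its components is
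\begin{equation}\label{eq:LW}
 S_N=y^nA_N\bigl((1+x)/y,\tau\bigr),\qquad y^2=1-\tau x+x^2.
\end{equation}
This gave the first formula for the number of TSASMs, an $n$-fold contour integral. They left open whether the multivariate function behind \eqref{eq:LW} is a determinant or a Pfaffian, announcing such formulas for special parameters only. As for the growth of the TSASM numbers, the leading term of their logarithm was found in \cite{bfk}, and recovering it from the integral is raised as a challenge in \cite{lw}.

Our goal is to evaluate both sides of \eqref{eq:LW}, exactly and asymptotically. Theorem~\ref{thm:Pf} states that, for all $N$, $t$ and $\tau$,
\[
 A_N(t,\tau)=(-1)^{n\epsilon}\Pf\left([u^iv^j]\,\frac{(v-u)(t+u+v)}{1-u^2+\tau uv-v^2}\right)_{i,j=\epsilon}^{N-1},
\]
where $[u^iv^j]$ extracts a Taylor coefficient. Theorem~\ref{thm:Asym} determines $A_N(t,1)$ up to a bounded factor whenever $\re t>0$. In particular,
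\[
 \log|\mathrm{TSASM}(2N+1)|=\frac{N^2}{4}\log\frac{27}{16}+\frac N4\log\frac34-\frac19\log N+O(1).
\]
We also obtain the growth of $S_N$ and a central limit theorem for $\mu$.

In Section~\ref{sec:2}, we evaluate the multivariate function of \cite{lw} as a Pfaffian. We use interpolation in the manner of Kuperberg \cite{kuperberg}, whose product of two Pfaffians for the UOS boundary is the prototype of our case $t=0$. In Section~\ref{sec:3}, we locate the zeros of $A_N$, write $A_N(t,1)^2$ as the characteristic polynomial of a rank-one perturbation of a positive matrix, and find a product formula at $t=\sqrt3$. The general plan of combining information on zeros, a solvable point $t^2=3$ and a spectral comparison is recalled from unpublished online notes on diagonally symmetric ASMs. We cannot supply a reference for them and use none of their results. The main theorems are proved in Section~\ref{sec:4}.

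\section{The overlap and its Pfaffian evaluations}\label{sec:2}

In Section~\ref{sec:2.1}, we restate the properties of the six-vertex overlap of \cite{lw} in polynomial variables. Section~\ref{sec:2.2} evaluates it for arbitrary parameters. Section~\ref{sec:2.3} gives a simpler formula for the two boundary conditions that describe TSASMs.

\subsection{Properties and uniqueness}\label{sec:2.1}

Write $\bar w=w^{-1}$, $[w]=w-\bar w$ and $\{w\}=w+\bar w$. Let $q^4\neq1$ and $\tau=-\{q\}$. We consider the rescaled overlap $\YY_n(w_1,\dots,w_n)$ of \cite[Section 3.4]{lw}. It is a normalised partition function on a triangular grid with corner weight $t$ and a boundary parameter $b$, and $\YY_0=1$.

By \cite[Propositions 3.14--3.16]{lw}, $\YY_n$ is a symmetric Laurent polynomial, invariant under $w_i\mapsto-w_i$ and $w_i\mapsto\bar w_i$, of degree at most $4(n-1)$ in $w_i$, and
\begin{align*}
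 \YY_n\big|_{w_1=\ii q^{1/2}}&=(-1)^nt\{bq^{-1/2}\}\prod_{k\geqslant2}\{q^{3/2}w_k\}^2\{q^{3/2}\bar w_k\}^2\;\YY_{n-1},\\
 \YY_n\big|_{w_2=\bar qw_1}&=F(w_1)\prod_{k\geqslant3}\bigl([qw_1w_k][qw_1\bar w_k][q^2\bar w_1w_k][q^2\bar w_1\bar w_k]\bigr)^2\;\YY_{n-2}.
\end{align*}
Here and below, the functions on the right take the remaining variables, and
\[
 F(w)=-[q^2]^2[b\bar w][b\bar qw]\{q^{1/2}w\}\{q^{3/2}\bar w\}\bigl(t^2-\{q^{1/2}\bar w\}^2/\{q^{1/2}\}^2\bigr).
\]
We introduce
\begin{equation}
 u_i=\frac{[w_i]^2}{[q]^2},\quad r=\frac{\{bq^{-1/2}\}}{\{q^{1/2}\}},\quad
 X_n(u_1,\dots,u_n)=\frac{(-1)^{n(n+1)/2}\,\YY_n}{\{q^{1/2}\}^n[q]^{2n(n-1)}}.
\end{equation}
Take $b=q$ for even $N$ and $b=-\bar q$ for odd $N$. At $w_1=\dots=w_n=1$, only the alternating boundary condition then contributes to the overlap, with weight $[q^2]^n$. Thus \cite[Lemma 3.6]{lw} gives
\begin{equation}\label{eq:hom}
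 A_N(t,\tau)=X_n(0,\dots,0)\quad\text{for}\quad r=(1+\tau)^\epsilon.
\end{equation}
We abbreviate
\[
 d(u,v)=(1-u-v)^2-\tau^2uv,\quad \ell(u)=1-(2+\tau)u,\quad \Gamma_{ij}=\frac{d(u_i,u_j)^2}{(u_i-u_j)^2}.
\]

\begin{lemma}\label{lem:unique}
The $X_n$ form the unique family of symmetric polynomials, of degree at most $2n-2$ in each variable for $n\geqslant 1$, such that $X_0=1$ and
\begin{equation}\label{eq:red1}
 X_n=tr\prod_{k\geqslant2}\Gamma_{1k}\;X_{n-1}
\end{equation}
if $\ell(u_1)=0$, while
\begin{equation}\label{eq:red2}
 X_n=\frac{\tau^2}{2+\tau}(t^2-s)(r^2-s)(2+\tau-s)\prod_{k\geqslant3}\Gamma_{1k}\Gamma_{2k}\;X_{n-2}
\end{equation}
if $d(u_1,u_2)=0$. Here $s$ is defined by $u_1+u_2=(2+\tau s)/(2+\tau)$.
\end{lemma}

\begin{proof}
Put $u(w)=[w]^2/[q]^2$. Then $u(w)-u(w')=[ww'][w/w']/[q]^2$ and $d(u(w),v)=(v-u(qw))(v-u(\bar qw))$. These identities turn the products over $k$ into the stated ones. Moreover, $u(\ii q^{1/2})=1/(2+\tau)$. For $w_2=\bar qw_1$, we have $s=\{q^{1/2}\bar w_1\}^2/\{q^{1/2}\}^2$ and
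\[
 [b\bar w_1][b\bar qw_1]=(2-\tau)(r^2-s),\quad \{q^{1/2}w_1\}\{q^{3/2}\bar w_1\}=(2-\tau)(s-2-\tau).
\]
With $\{q^{1/2}\}^2=2-\tau$ and $[q]^2=\tau^2-4$, both relations follow. By symmetry, they prescribe $X_n$ at $2n-1$ generically distinct values of $u_1$, which proves uniqueness by induction.
\end{proof}

On the conic $d(u_1,u_2)=0$, we have $u_1u_2=(s-1)^2/(2+\tau)^2$. Hence, with $s'=4-(2-\tau)s$,
\begin{equation}\label{eq:conic}
 \ell(u_1)\ell(u_2)=s(s-2-\tau),\qquad (u_1-u_2)^2=ss'/(2+\tau).
\end{equation}

\subsection{Arbitrary parameters}\label{sec:2.2}

Define
\begin{equation}\label{eq:K}
 \mathcal K(u,v)=\frac1{d(u,v)}\begin{pmatrix}v-u&tr\,h(u,v)\\-tr\,h(u,v)&(v-u)(\tau(u+v)-\gamma)\end{pmatrix},
\end{equation}
where $h(u,v)=1-(1-\tau/2)(u+v)$ and
\[
 \gamma=\frac{\tau}{2+\tau}\Bigl(2+\tau(t^2+r^2)-\tfrac14\tau(2-\tau)t^2r^2\Bigr).
\]
The blocks $\mathcal K(u_i,u_j)$ form a skew-symmetric matrix of order $2n$.

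\begin{theorem}\label{thm:block}
For all $q,t,b$ as above, we have
\begin{equation}\label{eq:block}
 X_n=\prod_{i=1}^n\ell(u_i)\prod_{i<j}\Gamma_{ij}\;\Pf\bigl(\mathcal K(u_i,u_j)\bigr)_{i,j=1}^n.
\end{equation}
\end{theorem}

\begin{proof}
We check the conditions of Lemma~\ref{lem:unique}. The upper right entry of $\mathcal K(u,u)$ is $tr/\ell(u)$. A term of the Pfaffian therefore contains $1/\ell(u_i)$ at most once and $1/d(u_i,u_j)$ at most twice. The Pfaffian is symmetric and vanishes at $u_i=u_j$, so this zero is at least double. Thus, the right-hand side is a symmetric polynomial.

As $u_1\to\infty$, the first row is $O(1/u_1)$ and the second is bounded. The prefactor is $O(u_1^{2n-1})$, which gives the degree bound.

At $\ell(u_1)=0$, only the terms that pair the first two indices survive. This gives \eqref{eq:red1}. At $d(u_1,u_2)=0$, only those that pair the first block with the second survive, and they produce the factor $-\det\mathcal K(u_1,u_2)$. On this conic,
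\[
 h=\frac{\tau s'}{2(2+\tau)},\qquad \tau(u_1+u_2)-\gamma=\frac{\tau^2}{2+\tau}\Bigl(s-t^2-r^2+\frac{2-\tau}4t^2r^2\Bigr).
\]
Hence $\det(d\,\mathcal K)=\tau^2s'(t^2-s)(r^2-s)/(2+\tau)^2$. Together with \eqref{eq:conic}, this gives \eqref{eq:red2}.
\end{proof}

We take the homogeneous limit as in \cite{bfk}. Replacing rows and columns by successive divided differences divides a Pfaffian by a Vandermonde product, and the divided differences tend to Taylor coefficients. Applied to both components of \eqref{eq:block}, this yields
\begin{equation}\label{eq:blockhom}
 X_n(0,\dots,0)=\Pf\bigl([u^iv^j]\mathcal K(u,v)\bigr)_{i,j=0}^{n-1}.
\end{equation}

\subsection{The TSASM boundary conditions}\label{sec:2.3}

Let
\begin{equation}
 k(u,v)=\frac{(v-u)(t+u+v)}{d_1(u,v)},\qquad d_1(u,v)=1-u^2+\tau uv-v^2,
\end{equation}
so that $k(\infty,v)=1$ and $d(u^2,v^2)=d_1(u,v)d_1(u,-v)$. Write $u_i=\omega_i^2$. Let $(\zeta_a)$ be the list $-\omega_1,\omega_1,\dots,-\omega_n,\omega_n$, preceded by $\infty,0$ if $\epsilon=1$.

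\begin{proposition}\label{prop:scalar}
For $r=(1+\tau)^\epsilon$, we have
\begin{equation}\label{eq:scalar}
 X_n=\prod_{i=1}^n\frac{\ell(u_i)(1-u_i)^\epsilon}{2\omega_i^{1+2\epsilon}}\prod_{i<j}\Gamma_{ij}\;\Pf\bigl(k(\zeta_a,\zeta_{a'})\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The prefactor cancels all poles of the Pfaffian. In particular, $d_1(0,\pm\omega_i)=1-u_i$ occurs at most once in each term. The Pfaffian is alternating in the $\zeta_a$. It is therefore odd in each $\omega_i$ and divisible by the Vandermonde product of the finite $\zeta_a$, which is
\begin{equation}\label{eq:vdm}
 (-1)^{n\epsilon}\prod_i2\omega_i^{1+2\epsilon}\prod_{i<j}(u_i-u_j)^2.
\end{equation}
So the right-hand side is a symmetric polynomial in the $u_i$. As $\omega_1\to\infty$, the Pfaffian is bounded and odd, hence $O(1/\omega_1)$. The prefactor is $O(\omega_1^{4n-3})$, which gives the degree bound.

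Relation \eqref{eq:red1} follows from $k(-\omega_1,\omega_1)=2t\omega_1/\ell(u_1)$, because $(1-u_1)/u_1=1+\tau$ when $\ell(u_1)=0$.

For \eqref{eq:red2}, choose signs such that $d_1(\omega_1,\omega_2)=0$, and put $p=\omega_1\omega_2$. Then $p=(s-1)/(2+\tau)$ and
\[
 (\omega_1+\omega_2)^2=s,\quad d_1(\omega_1,-\omega_2)=-2\tau p,\quad (1-u_1)(1-u_2)=p(p-\tau).
\]
The surviving terms contain $-k(-\omega_1,-\omega_2)k(\omega_1,\omega_2)$, whose numerator is $(\omega_1-\omega_2)^2(t^2-s)$. By \eqref{eq:conic}, the resulting factor is $\tau^2(p-\epsilon\tau)(t^2-s)(s-2-\tau)$. It is the required one, since $p-\epsilon\tau=(s-r^2)/(2+\tau)$.
\end{proof}

\section{Zeros and a spectral representation}\label{sec:3}

This section prepares the asymptotic analysis. Section~\ref{sec:3.1} provides a zero-free region for $A_N$. From Section~\ref{sec:3.2} onwards, we set $\tau=1$ and factorise $A_N^2$ into a determinant and a rank-one correction. We estimate the determinant in Section~\ref{sec:3.3}, the normalisation in Section~\ref{sec:3.4}, and the correction in Section~\ref{sec:3.5}.

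The notation $f\asymp g$ means that $f/g$ lies between two positive constants for large $N$. All implied constants are independent of $N$ and uniform for $t$ in compact subsets of $\re t>0$.

\subsection{A zero-free half-plane}\label{sec:3.1}

We use the contraction method from the theory of the half-plane property \cite{liebsokal,cosw}.

\begin{proposition}\label{prop:zeros}
If $0<\tau\leqslant2$ and $\re t>0$, then $A_N(t,\tau)\neq0$.
\end{proposition}

\begin{proof}
Call a polynomial stable if it does not vanish when all its variables have positive real part. By \cite[Section 3.2]{lw}, $A_N$ is a weighted sum over the ice-rule orientations of a triangular grid with prescribed boundary arrows. A vertex of degree four has weight $\tau$ if its two incoming edges are opposite. A corner vertex, of degree two, has weight $t$ if it has exactly one incoming edge. All other weights are $1$.

Attach a variable to each half-edge, recording that the arrow points to its vertex. The generating polynomials of the two types of vertices are
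\[
 (x_1+x_3)(x_2+x_4)+\tau(x_1x_3+x_2x_4),\qquad 1+x_1x_2+t(x_1+x_2).
\]
The first is a quadratic form whose Hessian has the eigenvalues $\tau+2,\tau-2,-\tau,-\tau$. A zero $\mathbf a+\ii\mathbf b$ with $\mathbf a>0$ would give two vectors $\mathbf a,\mathbf b$ that are orthogonal for the form and on which it is positive. This is impossible, as only one eigenvalue is positive. The second is stable in $x_1,x_2,t$, because
\[
 \frac{1+x_1x_2}{x_1+x_2}=\frac1{x_1+x_2}+\frac1{x_1^{-1}+x_2^{-1}}
\]
has positive real part. Boundary vertices contribute monomials. Hence the product over all vertices is stable.

We recover $A_N$ from this product by applying $\partial_x+\partial_{x'}$ and then setting $x=x'=0$, for the two variables $x,x'$ of every edge. If $P$ is stable, all zeros of $s\mapsto P(x+s,x'+s,\dots)$ have negative real part. So $(\partial_x+\partial_{x'})P/P$ has non-negative real part, and is either zero-free or identically zero. By Hurwitz's theorem, setting variables to zero also gives a stable polynomial or zero. Since $A_N$ is not the zero polynomial, it is stable.
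\end{proof}

\subsection{A rank-one perturbation}\label{sec:3.2}

Let $\tau=1$, $A_N(t)=A_N(t,1)$, $L=27/4$ and $\Lambda=27/16$.

\subsubsection{A measure}
For $\lambda>0$, let $c=c(\lambda)>1$ solve $c(c-1)^2=1/\lambda$. Equivalently,
\begin{equation}\label{eq:c}
 (3c-4)(3c-1)^2=4(L-\lambda)/\lambda.
\end{equation}
Let $z(\lambda)$ be the root of $z^2(1-z)=1/\lambda$ with $z(\infty)=1$. It is analytic off $[0,L]$, is $O(|\lambda|^{-1/3})$ at $0$, and satisfies $z(L)=2/3$. On $(0,L)$, the real root of this cubic is $1-c$, and $z(\lambda\pm\ii0)=\frac12(c\pm\ii\sqrt{c(3c-4)})$. Cauchy's formula gives
\begin{equation}\label{eq:stieltjes}
 1-z(\lambda)=\int\frac{\diff\sigma(\lambda')}{\lambda-\lambda'},\qquad 1-z(\lambda)^2=\int\frac{c(\lambda')\,\diff\sigma(\lambda')}{\lambda-\lambda'},
\end{equation}
where $\diff\sigma=\frac1{2\pi}\sqrt{c(3c-4)}\,\diff\lambda$ is a probability measure on $(0,L)$.

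We denote its scalar product by $\ip\cdot\cdot$, its monic orthogonal polynomials by $Q_k$, and the orthonormal ones by $p_k=\kappa_kQ_k$. We also put $h_k=\kappa_k^{-2}$ and $G_n=h_0\cdots h_{n-1}$.

\subsubsection{Operators}
For a polynomial $f$, let $Wf$ be the polynomial part of $zf$ at infinity. By \eqref{eq:stieltjes},
\begin{equation}\label{eq:cauchy}
 Wf-zf=\int\frac{f(\lambda')\,\diff\sigma(\lambda')}{\lambda-\lambda'},\qquad W^2f-z^2f=\int\frac{(cf)(\lambda')\,\diff\sigma(\lambda')}{\lambda-\lambda'}.
\end{equation}
We use a substitution of the kind employed in \cite[Section 4]{gx}. Define monic polynomials $f_j$ of degree $j$ by
\[
 E_u(\lambda)=\frac1{1-\lambda u(1-u)^2}=\sum_{j\geqslant0}f_j(\lambda)u^j.
\]
Since $u(1-u)^2-v(1-v)^2=(u-v)d(u,v)$, equation \eqref{eq:stieltjes} gives
\begin{equation}\label{eq:E}
 WE_u=(1-u)E_u,\quad \ip{E_u}{E_v}=\frac1{d(u,v)},\quad \int cE_uE_v\,\diff\sigma=\frac{2-u-v}{d(u,v)}.
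\end{equation}

We restrict $W$ to the Euclidean space $V_n$ of real polynomials of degree less than $n$, where it is unitriangular. Let $Z=W^*$ be its adjoint on $V_n$, and let $e=p_{n-1}$, so that $Ze=e$. By \eqref{eq:E},
\begin{equation}\label{eq:dictionary}
 [u^iv^j]\frac{(1-u)^k(1-v)^l}{d(u,v)}=\ip{f_i}{Z^kW^lf_j}.
\end{equation}
Define $\phi\in V_n$ by $\ip\phi f=f(0)$, and set
\[
 \Pi=\phi\phi^*,\quad C=Z+W,\quad D=Z-W,\quad M=2Z+W.
\]
Expanding $d$ in powers of $1-u$ and $1-v$, we obtain the basic relation
\begin{equation}\label{eq:rel}
 Z^2+ZW+W^2-C=\Pi.
\end{equation}
Furthermore, $\ip f{Cf}=\int cf^2\diff\sigma$, whence $C>4/3$. As $M+M^*=3C$, the operator $M$ is invertible. We put $\chi=C^{-1}\phi$, $a=M^{-1}\phi$ and
\begin{equation}\label{eq:HU}
\begin{aligned}
 H&=WC^{-1}Z=ZC^{-1}W=\tfrac14C+\tfrac14D^*C^{-1}D,\\
 U&=M^*C^{-1}M=MC^{-1}M^*=2C+H.
\end{aligned}
\end{equation}
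Then $U\geqslant\frac94C>3$. Three rearrangements of \eqref{eq:rel} will be used:
\begin{gather}
 (1-D)C=WM^*-\Pi,\qquad C^{-1}Z^2=1-W+\chi\phi^*,\label{eq:rel2}\\
 M(3W-2)+(3Z+1)D=3\Pi.\label{eq:rel3}
\end{gather}

\begin{proposition}\label{prop:rankone}
Let $N\geqslant2$ and $\theta=t^2-3$. Put $\psi=W^{-1}\phi$ for even $N$ and $\psi=2\chi$ for odd $N$. Then
\[
 A_N(t)^2=G_n^2(\det C)^{2\epsilon}\det\bigl(\theta+U-\psi(Ua)^*\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:hom}, \eqref{eq:blockhom} and \eqref{eq:dictionary},
\[
 A_N(t)^2=G_n^2\det\begin{pmatrix}D&\frac12trC\\-\frac12trC&W^2-Z^2+(2-\gamma)D\end{pmatrix}.
\]
Adding a symmetric matrix of rank one to a skew-symmetric matrix of even order preserves the determinant. We may therefore subtract $\Pi$ from the lower right block. Note also that $(Ua)^*=\phi^*C^{-1}M$.

For even $N$, we have $r=1$ and $\gamma=1+t^2/4$. Subtract $t/2$ times the first block row and column from the second ones. The determinant becomes
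\[
 \det\begin{pmatrix}D&tW\\-tZ&-Z(M-2)\end{pmatrix}=\det\bigl(t^2-W^{-1}D(M-2)\bigr).
\]
Now $-D(M-2)=(1-D)M-3W$, and $W^{-1}(1-D)M=U-\psi(Ua)^*$ by \eqref{eq:rel2}.

For odd $N$, we have $r=\gamma=2$. The lower right block becomes $J=CW-ZC-\Pi=C-ZM$, and the determinant is
\[
 (\det C)^2\det\bigl(t^2+Z^{-1}DC^{-1}JC^{-1}Z\bigr).
\]
We have $Z^{-1}DC^{-1}=2C^{-1}-Z^{-1}$. The two expressions for $J$ and \eqref{eq:rel2} give
\[
 C^{-1}JC^{-1}Z=H-1+W-\chi(Ua)^*,\qquad Z^{-1}JC^{-1}Z=1-2Z+H.
\]
Twice the first minus the second is $U-3-\psi(Ua)^*$.
\end{proof}

With $B_n=G_n\det M$ and $\re t>0$, the proposition reads
\begin{equation}\label{eq:fact}
 A_N(t)^2=B_n^2(\det C)^{2\epsilon-1}\det(1+\theta U^{-1})\,\rho_N(\theta),
\end{equation}
where
\begin{equation}\label{eq:rho}
 \rho_N(\theta)=1-\ip{Ua}{(\theta+U)^{-1}\psi}=\rho_N(0)+\theta\ip a{(\theta+U)^{-1}\psi}.
\end{equation}

We record two consequences of the second identity in \eqref{eq:rel2}. Let $\eta=\ip\chi e$. We first take determinants in the basis $f_j$, using $(1-W)f_j=f_{j-1}$, with $f_{-1}=0$, and $f_j(0)=\delta_{j,0}$. We then apply the adjoint identity to $e$. This gives
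\begin{equation}\label{eq:eta}
 |\eta|\,\kappa_{n-1}\det C=1,\qquad W^{-1}\phi=\eta^{-1}WC^{-1}e.
\end{equation}

\subsection{The spectrum}\label{sec:3.3}

We compare $U$ with $3C-1$, whose eigenvalues can be counted.

\begin{lemma}\label{lem:order}
We have $D^*C^{-1}D\leqslant3C-4$. Hence $H\leqslant C-1$ and $U\leqslant3C-1$.
\end{lemma}

\begin{proof}
Let $f\in V_n$, $\mathcal G=Wf-zf$ and $\omega=\sqrt{3-4/c}$, with the principal root. The function $c$ continues analytically to $\im\lambda>0$, where it is non-real and bounded away from $0$. So $\omega$ is bounded and analytic there, with $\re\omega\geqslant0$. Since $\mathcal G$ is $O(|\lambda|^{-1/3})$ at $0$ and $O(1/\lambda)$ at infinity, the boundary values satisfy $\int_{\mathbb R}\omega\mathcal G^2\diff\lambda=0$.

Outside $[0,L]$, $\mathcal G$ is real, and on $(0,L)$, $\omega$ is positive. Taking real parts gives
\[
 \int_0^L\omega(\re\mathcal G)^2\diff\lambda\leqslant\int_0^L\omega(\im\mathcal G)^2\diff\lambda=\frac\pi2\int(3c-4)f^2\diff\sigma.
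\]
On $(0,L)$, we have $\re\mathcal G=Wf-cf/2$. Thus $\ip g{Df}=-2\int g\re\mathcal G\,\diff\sigma$ for all $g\in V_n$. By the Cauchy--Schwarz inequality,
\[
 \ip{Df}{C^{-1}Df}=\sup_{g\neq0}\frac{\ip g{Df}^2}{\ip g{Cg}}\leqslant4\int\frac{(\re\mathcal G)^2}c\,\diff\sigma=\frac2\pi\int_0^L\omega(\re\mathcal G)^2\diff\lambda.\qedhere
\]
\end{proof}

Let $\varrho$ be the arcsine probability measure on $(0,L)$.

\begin{lemma}\label{lem:count}
Uniformly in $x\in\mathbb R$, the number of eigenvalues of $C$ below $x$ is $n\varrho(\{c<x\})+O(1)$.
\end{lemma}

\begin{proof}
We may assume $x=c(\lambda_0)$ with $0<\lambda_0<L$. For a weight $w$ on $(0,L)$, let $I(w)$ be the negative index of the form $\int(\lambda_0-\lambda)f^2w\,\diff\lambda$ on $V_n$. By Gauss quadrature, $I(w)$ counts the zeros above $\lambda_0$ of the $n$-th orthogonal polynomial for $w$. By Markov's theorem \cite[Theorem 6.12.2]{szego}, $I(w)\leqslant I(\tilde w)$ if $\tilde w/w$ is increasing. Moreover, $I(\lambda^2w)\leqslant I(w)+1$, because $\lambda V_n\subset V_{n+1}$.

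The number in question is $I(w)$ for $w=v\sigma'$, where $v=(c-x)/(\lambda_0-\lambda)>0$ and $\sigma'$ is the density of $\sigma$. Since $c$ is convex in $\lambda$ and concave in $1/\lambda$, the function $v$ decreases and $\lambda v$ increases. The density $\sigma'$ decreases. By \eqref{eq:c}, $\lambda\sigma'/(L-\lambda)$ is proportional to $(3c-1)^{-2}\sqrt{c/(3c-4)}$, so it increases. Therefore
\[
 I(L-\lambda)-1\leqslant I(\lambda^2w)-1\leqslant I(w)\leqslant I(1).
\]
The outer terms count zeros of Jacobi polynomials. Both are $n\varrho((\lambda_0,L))+O(1)$, uniformly in $\lambda_0$ \cite[Theorem 8.9.1]{szego}.
\end{proof}

\begin{proposition}\label{prop:det}
For $\re t>0$, we have $|\det(1+\theta U^{-1})|\asymp|\Phi(t)|^{2n}$, where
\begin{equation}\label{eq:Phi}
 \Phi(t)=\frac{(t+1)^2}{2(t+2)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\xi=\sqrt{3c-4}$ and $\lambda=L\cos^2\varphi$. By \eqref{eq:c}, $\tan\varphi=\xi(\xi^2+3)/2$. Hence
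\[
 \diff\varrho=\frac2\pi\,\diff\varphi=\frac4\pi\Bigl(\frac1{1+\xi^2}-\frac1{4+\xi^2}\Bigr)\diff\xi,\qquad \xi>0.
\]
It follows that $\int\log(t^2+\xi^2)\,\diff\varrho=2\log(2\Phi(t))$ and $\int(c-1)^{-1}\diff\varrho=2$.

Let $U_0=3C-1$. We integrate the estimate of Lemma~\ref{lem:count} by parts against $\log(1+\theta/(3x-1))$ and $1/(x-1)$, both of bounded variation on $[4/3,\infty)$. Since $\Phi(\sqrt3)=1$, we find
\[
 \Tr\log(1+\theta U_0^{-1})=2n\log\Phi(t)+O(1),\qquad \Tr(C-1)^{-1}=2n+O(1).
\]
On the other hand, $H^{-1}=Z^{-1}+W^{-1}$ has trace exactly $2n$. Thus $T=H^{-1}-(C-1)^{-1}$, which is positive semidefinite by Lemma~\ref{lem:order}, has bounded trace.

Next, since $U=2C+H$,
\[
 \ip f{U^{-1}f}=\min_g\bigl(\ip{f-g}{(2C)^{-1}(f-g)}+\ip g{H^{-1}g}\bigr).
\]
Choose $g=Yf$ with $Y=(C-1)U_0^{-1}$. We obtain $U_0^{-1}\leqslant U^{-1}\leqslant U_0^{-1}+YTY$, where $\|Y\|\leqslant1$. So the ordered eigenvalues of $U^{-1}$ and $U_0^{-1}$ have non-negative differences with bounded sum. As $\log(1+\theta x)$ is Lipschitz on $[0,1/3]$, replacing $U_0$ by $U$ changes the first trace by $O(1)$.
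\end{proof}

\subsection{A product formula}\label{sec:3.4}

By Lagrange inversion, the moments of $\sigma$ are $\frac1{k+1}\binom{3k+1}k$. Their generating function has a Stieltjes continued fraction with coefficients $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$, where \cite[Lemma 2.2 and Theorem 3.1]{gx}
\[
 \alpha_k=\frac{3(3k+1)(6k-1)}{2(4k-1)(4k+1)},\qquad \beta_k=\frac{3(3k+2)(6k+1)}{2(4k+1)(4k+3)}.
\]
Equivalently, $Q_1=\lambda-2$ and $Q_{k+1}=(\lambda-\alpha_{k+1}-\beta_k)Q_k-\alpha_k\beta_kQ_{k-1}$ for $k\geqslant1$. By \eqref{eq:cauchy}, the remainders
\[
 R_k=WQ_k-zQ_k=h_k\lambda^{-k-1}+O(\lambda^{-k-2})
\]
obey the same recurrence, with $R_0(L)=1/3$ and $R_1(L)=7/12$. Induction gives
\begin{gather*}
 h_m=\prod_{k=1}^m\alpha_k\beta_k=\frac{(6m+4)!\,(2m+1)!}{2\,(4m+2)!\,(4m+3)!},\\
 |Q_m(0)|=\prod_{k=1}^m\alpha_k,\qquad R_m(L)=\frac13\prod_{k=1}^m\frac{3(36k^2-1)}{4(16k^2-1)}.
\end{gather*}
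By Stirling's series, $h_m=\frac{81\sqrt3}{128}\Lambda^{2m}\bigl(1-\frac5{72m}+O(m^{-2})\bigr)$. Consequently,
\begin{equation}\label{eq:sizes}
 16^mG_m^4\asymp\Lambda^{4m^2+2m}m^{-5/18},\quad |Q_m(0)|\asymp\Lambda^mm^{1/6},\quad R_m(L)\asymp\kappa_m^{-1}\asymp\Lambda^m.
\end{equation}

The decay of $R_k$ implies
\begin{equation}\label{eq:square}
 W(Q_k^2)=Q_k\,WQ_k,\qquad W^2(Q_k^2)=(WQ_k)^2.
\end{equation}
The skew form $\ip f{Dg}=\int(2Wf-cf)g\,\diff\sigma$ does not depend on $n$. By \eqref{eq:cauchy}, the series $\sum_j\ip f{D\lambda^j}\lambda^{-j-1}$ equals $W^2f-2zWf+z^2f$. For $f=Q_k^2$, this is $R_k^2$. Hence
\begin{equation}\label{eq:skew}
 \ip{Q_k^2}{D\lambda^j}=0\quad(j\leqslant2k),\qquad \ip{Q_k^2}{D\lambda^{2k+1}}=h_k^2.
\end{equation}

\begin{proposition}\label{prop:product}
For each $m\geqslant0$, we have
\begin{equation}\label{eq:product}
 B_{2m+1}=27\cdot16^mG_m^4\,Q_m(0)^2R_m(L)^2,\qquad A_{4m+2}(\sqrt3)=\frac{B_{2m+1}}{\sqrt3\,|Q_m(0)|}.
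\end{equation}
Moreover, $B_n\asymp\Lambda^{n^2+n}n^{1/18}$ for $n$ of either parity.
\end{proposition}

\begin{proof}
Let $n=2m+1$ and $g=Q_m^2$. By \eqref{eq:skew}, $Dg=0$. The same equations, applied to the monic basis $Q_k^2,\lambda^{2k+1}$ with $k<m$, show that the skew form has determinant $G_m^4$ on $V_{2m}$. By \eqref{eq:rel3}, $\det M=4^n\det(3(3Z+1)^{-1}\Pi-D)$. Completing the basis with $g$, we get
\[
 B_n=3\cdot4^nG_m^4\,g(0)f(0),\qquad f=(3W+1)^{-1}g.
\]
Now $(3W-2)^2(3W+1)=4-27W^2(1-W)$, and $W^2(1-W)f=(f-f(0))/\lambda$. Evaluating at $\lambda=L$ and using \eqref{eq:square}, we find
\[
 4f(0)=\bigl((3W-2)^2g\bigr)(L)=(3WQ_m-2Q_m)(L)^2=9R_m(L)^2.
\]
This proves the first formula.

Let $N=2n$. At $t=0$, the block matrix in the proof of Proposition~\ref{prop:rankone} is singular, so $\rho_N(-3)=0$. From $Dg=0$, \eqref{eq:HU} and \eqref{eq:rel3}, we obtain $3g(0)a=(3W-2)g=\frac23(U-3)g$ and $Zg=\frac12Cg$. Thus \eqref{eq:rho} and \eqref{eq:eta} give
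\[
 |\rho_N(0)|=\frac{2|\ip g\psi|}{3g(0)}=\frac{\ip ge}{3g(0)|\eta|}=\frac{\det C}{3Q_m(0)^2}.
\]
Inserting this into \eqref{eq:fact} proves the second formula.

For odd $n$, the estimate of $B_n$ follows from \eqref{eq:sizes}. For any $n\geqslant2$, Cramer's rule gives
\[
 h_{n-1}B_{n-1}/B_n=\ip e{M^{-1}e}=\tfrac32\ip e{U^{-1}e}.
\]
This lies in $[\frac3{10},\frac12]$, because $U>3$ and $\ip e{Ue}\leqslant\ip e{(3C-1)e}=5$. The estimate for even $n$ follows.
\end{proof}

\subsection{The rank-one correction}\label{sec:3.5}

We need two classical facts. Consider a weight $\lambda^\alpha(L-\lambda)^{1/2}h(\lambda)$ with $\alpha\geqslant-\frac12$ and $h$ positive and H\"older continuous on $[0,L]$. The leading coefficient of its $k$-th orthonormal polynomial is $\asymp\Lambda^{-k}$ \cite[Theorem 12.7.1]{szego}. By \cite[Theorem 1.1]{badkov}, the square of this polynomial is
\begin{equation}\label{eq:badkov}
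 O\bigl(\lambda^{-\alpha-1/2}(L-\lambda)^{-1}\bigr),
\end{equation}
uniformly in $k$ and $\lambda\in(0,L)$.

By \eqref{eq:c}, both $\lambda^{1/3}c$ and $\lambda^{1/3}(3c-4)/(L-\lambda)$ are positive and H\"older continuous on $[0,L]$. The two facts therefore apply to $\diff\sigma$ with $\alpha=-\frac13$, and to $\lambda c\,\diff\sigma$ with $\alpha=\frac13$.

Let $m=\lfloor(n-1)/2\rfloor$ and
\begin{equation}
 \hat\rho_N(\theta)=p_m(0)^2\,(\Lambda^{-n}\det C)^{2\epsilon-1}\rho_N(\theta).
\end{equation}

\begin{proposition}\label{prop:affine}
There are numbers $\gamma_N$, independent of $t$, such that $\hat\rho_N(\theta)=\hat\rho_N(0)+\gamma_N\theta+O(1)$ for $\re t>0$.
\end{proposition}

\begin{proof}
Write $\|f\|_-^2=\ip f{C^{-1}f}$ and $\mathcal R=(\theta+U)^{-1}$. The Cauchy--Schwarz inequality and $U\geqslant\frac94C>3$ give
\begin{equation}\label{eq:res}
 \|f\|_-^2\leqslant\int\frac{f^2}c\,\diff\sigma\leqslant\|f\|^2,\qquad \ip f{\mathcal R\psi}=O(\|f\|_-\|\psi\|_-).
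\end{equation}

First, we claim that
\begin{equation}\label{eq:psi}
 \|\psi\|_-=O\bigl((\Lambda^{-n}\det C)^{1-2\epsilon}\bigr).
\end{equation}
By \eqref{eq:eta}, $\Lambda^{-n}\det C\asymp1/|\eta|$. For even $N$, \eqref{eq:eta} and $H\leqslant C$ give $\|\psi\|_-\leqslant\|e\|_-/|\eta|$. For odd $N$, note that $\int c\chi f\,\diff\sigma=f(0)$ on $V_n$. So $\chi$ is a multiple of the orthonormal polynomial of degree $n-1$ for $\lambda c\,\diff\sigma$. Comparing leading coefficients shows that the multiplier is $O(|\eta|)$. By \eqref{eq:badkov}, $\|\chi\|_-^2$ is at most a constant times $\eta^2\int_0^L\lambda^{-5/6}(L-\lambda)^{-1/2}\diff\lambda$. This proves \eqref{eq:psi}.

Second, let $g=p_m^2\in V_n$. By \eqref{eq:skew}, $Dg=\delta e$, where $\delta=0$ for odd $n$ and $|\delta|=h_m\kappa_{2m+1}=O(1)$ for even $n$. Equations \eqref{eq:HU} and \eqref{eq:rel3} yield
\begin{equation}\label{eq:a}
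 3g(0)a=\tfrac23(U-3)g+\delta\bigl(4M^{-1}e-\tfrac32e-\tfrac16D^*C^{-1}e\bigr).
\end{equation}
The last bracket has bounded norm $\|\cdot\|_-$, because $M+M^*>4$ and $DC^{-1}D^*\leqslant3C$.

Third, we split $g=g_1+g_2$, where $g_2=(\lambda g-\delta'p_n)/L$ is the orthogonal projection of $\lambda g/L$ onto $V_n$. Here $\delta'$ is $0$ or $\kappa_m^2/\kappa_n$, so it is bounded. By \eqref{eq:badkov}, $(L-\lambda)g=O(\lambda^{-1/6})$, whence $\|g_1\|=O(1)$. Likewise, $(3c-4)\lambda^2g=O(1)$, while $\int g\,\diff\sigma=1$ and $\int(3c-4)p_n^2\diff\sigma=2$. Using $3<U\leqslant3C-1$, we conclude that
\[
 \|(U-3)g_2\|_-^2\leqslant3\ip{g_2}{(U-3)g_2}\leqslant3\int(3c-4)g_2^2\,\diff\sigma=O(1).
\]
Since $(U-3)\mathcal R=1-t^2\mathcal R$, the estimate \eqref{eq:res} gives
\begin{align*}
 \ip{(U-3)g}{\mathcal R\psi}&=\ip{g_1}\psi-t^2\ip{g_1}{\mathcal R\psi}+\ip{(U-3)g_2}{\mathcal R\psi}\\
 &=\ip{g_1}\psi+O(\|\psi\|_-).
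\end{align*}
The term $\ip{g_1}\psi$ does not depend on $t$. The proposition follows from \eqref{eq:rho}, \eqref{eq:psi} and \eqref{eq:a}.
\end{proof}

\section{The main results}\label{sec:4}

We begin with the exact evaluation of both sides of \eqref{eq:LW}.

\begin{theorem}\label{thm:Pf}
For each $N\geqslant0$, all $t,\tau,x\in\mathbb C$ and $y^2=1-\tau x+x^2$, we have
\begin{align}
 A_N(t,\tau)&=(-1)^{n\epsilon}\Pf\left([u^iv^j]\,\frac{(v-u)(t+u+v)}{1-u^2+\tau uv-v^2}\right)_{i,j=\epsilon}^{N-1},\label{eq:main}\\
 S_N&=(-1)^{n\epsilon}\Pf\left([u^iv^j]\,\frac{(v-u)(1+x+y(u+v))}{1-u^2+\tau uv-v^2}\right)_{i,j=\epsilon}^{N-1}.
\end{align}
In particular, \eqref{eq:main} with $t=\tau=1$ is the number of TSASMs of order $2N+1$.
\end{theorem}

\begin{proof}
In \eqref{eq:scalar}, take divided differences at the $N$ finite points $\zeta_a$ and let these points tend to $0$. By \eqref{eq:vdm}, the remaining prefactor tends to $(-1)^{n\epsilon}$, and the entries tend to the Taylor coefficients of $k$. For odd $N$, the row of the point $\infty$ becomes $(1,0,\dots,0)$, and expanding along it deletes the index $0$. Now \eqref{eq:hom} gives \eqref{eq:main} for generic $\tau$, hence for all $\tau$. The second formula follows from \eqref{eq:LW}.
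\end{proof}

The entries in \eqref{eq:main} are $t(g_{i,j-1}-g_{i-1,j})+g_{i,j-2}-g_{i-2,j}$, where
\[
 g_{i,j}=\sum_k(-\tau)^k\frac{(\frac{i+j}2)!}{k!\,(\frac{i-k}2)!\,(\frac{j-k}2)!},
\]
and the sum runs over $0\leqslant k\leqslant\min(i,j)$ with $k\equiv i\equiv j\pmod2$. The number of TSASMs can thus be computed with $O(N^3)$ arithmetic operations.

\begin{example}
For $N=4$, the theorem gives
\[
 A_4(t,\tau)=t\cdot t(2+2\tau+\tau^2)+\tau-t\cdot t(1+\tau)=\tau+t^2(1+\tau+\tau^2).
\]
For $N=6$, it gives $A_6(t,1)=26t^3+20t$. The value $46$ at $t=1$ is the number of TSASMs of order $13$, and the value $98\sqrt3$ at $t=\sqrt3$ agrees with \eqref{eq:product}.
\end{example}

\begin{theorem}\label{thm:Asym}
Uniformly on compact subsets of $\re t>0$, we have
\begin{equation}\label{eq:asym}
 |A_N(t,1)|\asymp\Bigl(\frac{27}{16}\Bigr)^{N(N+1)/4}\left|\frac{(t+1)^2}{2(t+2)}\right|^{N/2}N^{-1/9}.
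\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:fact},
\[
 A_N(t)^2=\frac{B_n^2\Lambda^{(2\epsilon-1)n}}{p_m(0)^2}\det(1+\theta U^{-1})\,\hat\rho_N(\theta).
\]
By \eqref{eq:sizes} and Proposition~\ref{prop:product}, the fraction is $\asymp\Lambda^{N(N+1)/2}N^{-2/9}$. In view of Proposition~\ref{prop:det}, \eqref{eq:asym} is equivalent to $|\hat\rho_N(\theta)|\asymp1$. The functions $\hat\rho_N$ are analytic on $\mathbb C\setminus(-\infty,-3]$, and they have no zeros there by Proposition~\ref{prop:zeros}.

Restrict $N$ to a residue class modulo $4$, and suppose that \eqref{eq:asym} holds in this class at one point $t_0>0$. Put $\theta_0=t_0^2-3$. Proposition~\ref{prop:affine} then gives $\hat\rho_N(\theta)=\gamma_N(\theta-\theta_0)+O(1)$. If $\gamma_N$ were unbounded, a subsequence of the zero-free functions $\hat\rho_N/\gamma_N$ would converge to $\theta-\theta_0$, contradicting Hurwitz's theorem. Hence the $\hat\rho_N$ are locally bounded and form a normal family. Every limit is non-zero at $\theta_0$, and so it is zero-free. Therefore, \eqref{eq:asym} holds locally uniformly in this class.

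For $N\equiv2\pmod4$, the hypothesis holds with $t_0=\sqrt3$, by \eqref{eq:sizes} and \eqref{eq:product}. To reach the other classes, we use $A_{N+1}(1,1)=A_N(2,1)$ \cite[Proposition 4.4]{lw}. Since $\Phi(2)/\Phi(1)=\Lambda$, the estimate \eqref{eq:asym} for $N$ at $t=2$ is the estimate for $N+1$ at $t=1$. Three applications of this step complete the proof.
\end{proof}

Setting $t=1$, or using \eqref{eq:LW}, we obtain the following estimates.

\begin{corollary}\label{cor:growth}
We have
\begin{equation}\label{eq:growth}
 |\mathrm{TSASM}(2N+1)|\asymp(27/16)^{N^2/4}\,(3/4)^{N/4}\,N^{-1/9}.
\end{equation}
For $\tau=1$, fixed $x>0$ and $y=\sqrt{1-x+x^2}$, the sum of components of the special eigenvector satisfies
\[
 S_N\asymp\Bigl(\frac{27}{16}\Bigr)^{N(N+1)/4}\left(\frac{(1+x+y)^2}{2(1+x+2y)}\right)^{N/2}N^{-1/9}.
\]
\end{corollary}

\begin{corollary}
For a uniformly random TSASM of order $2N+1$, the statistic $\mu$ has mean $N/3+O(1)$ and variance $5N/36+O(1)$, and it is asymptotically normal.
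\end{corollary}

\begin{proof}
The analytic function
\[
 \log\frac{A_N(\mathrm e^s)}{A_N(1)}-\frac N2\log\frac{\Phi(\mathrm e^s)}{\Phi(1)}
\]
vanishes at $s=0$ and has uniformly bounded real part on $|s|\leqslant1$. By the Borel--Carath\'eodory inequality, each of its Taylor coefficients is $O(1)$. The first two derivatives of $\log\Phi(\mathrm e^s)$ at $0$ are $2/3$ and $5/18$, which gives the mean and the variance. All higher cumulants are $O(N)$, so they vanish in the limit after standardisation.
\end{proof}

We have not proved that the ratio of the two sides of \eqref{eq:growth} converges. The values in \cite{oeis} give approximately $0.821$ for $N=23$ and $0.800$ for $N=24$, which suggests a limit near $0.81$.

\end{document}
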